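\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hd}{\mathcal H_d}
\newcommand{\En}{\mathcal E_s}
\newcommand{\tsd}{\tau_{s,d}}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A short proof of the asymptotics of minimal Riesz energy\\ on rectifiable $d$-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hardin and Saff found the leading term of the minimal Riesz $s$-energy of $N$ points on a $d$-rectifiable manifold for $s\ge d$, and showed that optimal points are well separated and asymptotically uniformly distributed. We give a short, self-contained proof of their theorem. Once the number of points is left free, the problem concerns subadditive set functions, and one covering lemma bounds the energy from below for both $s>d$ and $s=d$. The proof does not need the $C^1$ hypothesis originally imposed for $s=d$, and it extends to all Lipschitz images of compact subsets of $\R^d$.
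\end{abstract}

\section{Introduction}

One way to spread many points evenly over a surface is to let them repel each other and settle in a position of least energy. If the repulsion is sufficiently singular, the points distribute themselves according to surface area, whatever the shape of the surface. This result of Hardin and Saff \cite{HS} is known as the poppy-seed bagel theorem. The purpose of this paper is to prove it by a shorter route. We first fix notation and recall the theorem and its known proofs.

For $s>0$ and a finite set $\omega\subset\R^{d'}$ of cardinality $|\omega|$, put
\[
V(x,\omega):=\sum_{y\in\omega\setminus\{x\}}\frac1{|x-y|^{s}},
\qquad
E_s(\omega):=\sum_{x\in\omega}V(x,\omega).
\]
The number $E_s(\omega)$ is the \textbf{Riesz $s$-energy} of $\omega$. The \textbf{minimal $N$-point energy} of a compact set $A$ is
\[
\En(A,N):=\inf\{E_s(\omega):\omega\subset A,\ |\omega|=N\},
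\]
with $\inf\emptyset=\infty$. It is nondecreasing in $N$, and a configuration attaining it is called \textbf{optimal}. Let
\[
\tsd(N):=N^{1+s/d}\quad(s>d),\qquad \tau_{d,d}(N):=N^2\log N.
\]
We write $\Hd$ for $d$-dimensional Hausdorff measure, normalized to agree with Lebesgue measure on $\R^d$. Further, $U^d:=[0,1]^d$, and $\beta_d$ is the volume of the unit ball of $\R^d$.

A map $\phi$ is \textbf{$L$-Lipschitz} if $|\phi(x)-\phi(y)|\le L|x-y|$ on its domain. Such a map increases $\Hd$ by a factor of at most $L^d$. It is \textbf{bi-Lipschitz with constant $L$} if also $|\phi(x)-\phi(y)|\ge|x-y|/L$. As in \cite{HS}, a \textbf{$d$-rectifiable manifold} is a finite union $A=\bigcup_k\phi_k(K_k)\subset\R^{d'}$, where each $K_k\subset\R^d$ is compact and $\phi_k$ is bi-Lipschitz on an open neighborhood of $K_k$. These sets have finite $\Hd$-measure. The class contains all compact subsets of $\R^d$ and is closed under passing to compact subsets.

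For $s<d$ the minimal energy is described by classical potential theory. For $s\ge d$ the main results of \cite{HS} (Theorems 2.1--2.4 there) can be stated together as follows.

\begin{theorem}[Hardin and Saff]\label{known}
Let $A$ be a $d$-rectifiable manifold and $s\ge d$. When $s=d$, assume also that $A$ lies in a $d$-dimensional $C^1$-manifold. Then
\begin{equation}\label{limit}
\lim_{N\to\infty}\frac{\En(A,N)}{\tsd(N)}=\frac{C_{s,d}}{\Hd(A)^{s/d}},
\end{equation}
where $C_{s,d}\in(0,\infty)$ depends only on $s$ and $d$, $C_{d,d}=\beta_d$, and the right side is $\infty$ if $\Hd(A)=0$.

Let $\Hd(A)>0$. If $N$-point sets $\omega_N\subset A$ satisfy $E_s(\omega_N)/\En(A,N)\to1$, then
\begin{equation}\label{wconv}
\frac1N\sum_{x\in\omega_N}\delta_x\longrightarrow\frac{\Hd|_A}{\Hd(A)}
\end{equation}
in the weak-star topology. If moreover $A$ is a bi-Lipschitz image of one compact subset of $\R^d$, there is $C=C(A,s,d)>0$ such that optimal $N$-point configurations $\omega_N^*$, $N\ge2$, satisfy
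\begin{equation}\label{sep}
\min_{x\ne y\in\omega_N^*}|x-y|\ge
\begin{cases}CN^{-1/d},&s>d,\\ C(N\log N)^{-1/d},&s=d.\end{cases}
\end{equation}
\end{theorem}

The proof of \eqref{limit} in \cite{HS} has three stages.
\begin{enumerate}
\item[(i)] The limit is established for the cube. For $s>d$, shrunken copies of optimal configurations are glued together with corridors between them. For $s=d$, results on the sphere from \cite{KS,GS} are localized and then transferred by stereographic projection.
\item[(ii)] It is extended to sets with null boundary, and then to all compact subsets of $\R^d$. This uses separation estimates, the Lebesgue density theorem and the Besicovitch covering theorem.
\item[(iii)] It is carried to rectifiable manifolds through nearly isometric pieces. A regularity lemma, supplied in an addendum, controls the part that the pieces miss.
\end{enumerate}
Borodachov, Hardin and Saff \cite{BHS} extended the case $s>d$ to Lipschitz images. They base stage (iii) on Federer's theorem that the Minkowski content of such a set equals its Hausdorff measure; see also the monograph \cite{book}. Hardin, Saff and Vlasiuk \cite{HSV1,HSV2} turned the scheme into an axiomatic one for short-range interactions, with asymptotics on cubes and a stability property among the hypotheses to be verified. These works also treat weights and other generalizations that we do not consider.

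For domains in $\R^d$ with null boundary and $s>d$, the limit \eqref{limit} is a thermodynamic limit in the sense of Fisher and Ruelle \cite{Fisher,Ruelle}. Lewin \cite[Section II]{Lewin} explains this connection, including the grand-canonical formulation, in which the number of points is free. That formulation is our starting point.

\section{Main Results}

We prove Theorem~\ref{known} without its two additional hypotheses.

\begin{theorem}\label{main}
Let $A\subset\R^{d'}$ be any $d$-rectifiable manifold and let $s\ge d$.
\begin{enumerate}
\item[(a)] The limit \eqref{limit} holds, with a constant $C_{s,d}\in(0,\infty)$ depending only on $s$ and $d$, and $C_{d,d}=\beta_d$.
\item[(b)] If $\Hd(A)>0$, then \eqref{wconv} holds for every sequence of $N$-point sets $\omega_N\subset A$ with $E_s(\omega_N)/\En(A,N)\to1$.
\item[(c)] If $\Hd(A)>0$, then optimal configurations satisfy \eqref{sep} for all $N\ge2$.
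\end{enumerate}
\end{theorem}

A short supplement gives the following extension.

\begin{theorem}\label{lip}
Theorem~\ref{main} remains true for $A=f(K)$, where $K\subset\R^d$ is compact and $f:K\to\R^{d'}$ is Lipschitz.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item[(i)] For $s>d$, Theorem~\ref{lip} is due to \cite{BHS}, as is the separation estimate in this generality. For $s=d$, the asymptotics are known for rectifiable arcs \cite{MMRS} and for strongly rectifiable sets \cite[Section 9.5]{book}. We have not found them in the literature for general Lipschitz images.

\item[(ii)] The simplification comes from replacing $\En(A,N)$ by set functions that are exactly subadditive. The constant is then defined by an infimum over cubes, so no limit for the cube has to be proved beforehand, and neither corridors nor results on the sphere are needed. Stage (ii) reduces to an average over translations (Lemma~\ref{average}). The regularity lemma reduces to a count of grid cubes (Lemma~\ref{cover}). We use no Minkowski content, and the asymptotics do not depend on \eqref{sep}.

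\item[(iii)] Beyond basic measure theory, the proof of Theorem~\ref{main} quotes three classical facts. A Lipschitz map on an open subset of $\R^d$ is differentiable almost everywhere (Rademacher's theorem \cite[3.1.6]{Fed}). A subset of $\R^d$ of diameter at most $2r$ has measure at most $\beta_dr^d$ (the isodiametric inequality \cite[2.10.33]{Fed}). The function $e^{-|x|}$ is the Fourier transform of a positive integrable function, the Poisson kernel \cite[Chapter I]{SW}.
\end{enumerate}

Section~\ref{basic} contains the geometric lemmas. Part (a) of Theorem~\ref{main} is proved for $s>d$ in Section~\ref{hyper}. Section~\ref{separation} gives part (c), Section~\ref{critical} gives part (a) for $s=d$, and Section~\ref{uniform} gives part (b). Theorem~\ref{lip} is proved in Section~\ref{lipschitz}.

\section{Basic Lemmas}\label{basic}

Until Section~\ref{lipschitz}, $A$ denotes a $d$-rectifiable manifold. The first lemma is standard (cf.\ \cite[3.2.2, 3.2.18]{Fed}), and we include the usual proof.

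\begin{lemma}\label{pieces}
Let $\epsilon>0$ and $\lambda:=1+\epsilon$. There are finitely many pairwise disjoint sets $W_i=\psi_i(F_i)\subset A$, with $F_i\subset\R^d$ compact and $\psi_i$ bi-Lipschitz on $F_i$ with constant $\lambda$, whose union $W$ satisfies $\Hd(A\setminus W)<\epsilon$.
\end{lemma}

\begin{proof}
Let $\phi(K)$ be one of the sets that make up $A$. For an invertible rational $d\times d$ matrix $T$ and an integer $j\ge1$, let $S(T,j)$ be the compact set of those $x\in K$ for which
\[
\lambda^{-1}|T(y-x)|\le|\phi(y)-\phi(x)|\le\lambda|T(y-x)|
\qquad(y\in K,\ |y-x|<1/j).
\]
If $\phi$ has an injective derivative $M$ at $x\in K$, then $x\in S(T,j)$ for $T$ close to $(M^{\mathsf T}M)^{1/2}$ and $j$ large. By Rademacher's theorem and the bi-Lipschitz condition, this applies to almost every $x\in K$. Hence the sets $\phi(S(T,j))$ cover $\Hd$-almost all of $\phi(K)$.

Write each $S(T,j)$ as a finite union of compact sets $S$ of diameter less than $1/j$. Then $\phi\circ T^{-1}$ maps $T(S)$ onto $\phi(S)$ and is bi-Lipschitz there with constant $\lambda$. Finitely many of the sets $\phi(S)$, taken over all the maps $\phi$, cover $A$ up to measure $\epsilon/2$. Remove from each its predecessors, and use inner regularity to replace what is left by a compact subset of nearly the same measure.
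\end{proof}

The two set functions that we shall use share the following properties.

\begin{definition}
A \textbf{size function} assigns a number $\Phi(X)\in[0,\infty)$ to each compact subset $X$ of each Euclidean space, in such a way that:
\begin{enumerate}
\item[(S1)] $\Phi(\emptyset)=0$ and $\Phi(X\cup Y)\le\Phi(X)+\Phi(Y)$;
\item[(S2)] there is a continuous $\theta:[0,1)\to\R$ with $\theta(0)=1$ such that $\Phi(Y)\ge\theta(\eta)\Phi(X)$ whenever some map $\pi:X\to Y$, not necessarily continuous, satisfies
\[
|\pi(x)-\pi(y)|\ge|x-y|-\eta\qquad(x,y\in X).
\]
\end{enumerate}
For a size function $\Phi$ we set
\[
c(\Phi):=\inf_{u>0}\frac{\Phi(uU^d)}{u^d},
\qquad
m(X):=\limsup_{t\to\infty}\frac{\Phi(tX)}{t^d}.
\]
\end{definition}

Taking $\eta=0$ in (S2) and letting $\pi$ choose preimages, we see that
\begin{equation}\label{mono}
\Phi(X)\le\Phi(Y)\quad\text{if $X$ is contained in a $1$-Lipschitz image of $Y$.}
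\end{equation}
In particular $\Phi$ is monotone and invariant under isometries. Also, $m$ is finitely subadditive, and $m(g(X))\le L^dm(X)$ if $g$ is $L$-Lipschitz.

The next lemma is the main step. The idea of moving points onto a nearby good subset comes from the regularity lemmas of \cite{HS,BHS}.

\begin{lemma}\label{cover}
For every size function $\Phi$ we have $m(A)\le c(\Phi)\Hd(A)$.
\end{lemma}

\begin{proof}
Fix $u>0$. For compact $K\subset\R^d$, let $\Q_t(K)$ be the family of closed cubes of the grid $(u/t)\Z^d$ that meet $K$. Their union contains $K$ and lies within distance $u\sqrt d/t$ of $K$, so
\begin{equation}\label{count}
\lim_{t\to\infty}t^{-d}|\Q_t(K)|=u^{-d}\Hd(K).
\end{equation}
Since $\Phi(tK)\le|\Q_t(K)|\,\Phi(uU^d)$ and $u$ is arbitrary, $m(K)\le c(\Phi)\Hd(K)$. For the set $W$ of Lemma~\ref{pieces} this gives
\begin{equation}\label{good}
m(W)\le\lambda^dc(\Phi)\sum_i\Hd(F_i)\le\lambda^{2d}c(\Phi)\Hd(A).
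\end{equation}

It remains to pass from $W$ to $A$. Translate the sets $K_k$ so that they are disjoint. The maps $\phi_k$ then combine into one Lipschitz map, and after a dilation we have $A=f(K)$, with $K\subset\R^d$ compact and $f$ $1$-Lipschitz on $K$.

Let $F\subset K$ be compact, and take $u$ so small that $\eta:=2u\sqrt d<1$ and $\theta(\eta)>0$. Let $A_t$ be the union of the sets $f(K\cap Q)$ over $Q\in\Q_t(F)$. Every point of $tA_t$ is within distance $\eta/2$ of $tf(F)$. Thus (S2), applied to a nearest-point map, gives $\Phi(tA_t)\le\Phi(tf(F))/\theta(\eta)$. For each of the remaining $|\Q_t(K)|-|\Q_t(F)|$ cubes $Q$, \eqref{mono} gives $\Phi(tf(K\cap Q))\le\Phi(uU^d)$. By (S1) and \eqref{count},
\begin{equation}\label{stable}
m(A)\le\frac{m(f(F))}{\theta(2u\sqrt d)}+\frac{\Phi(uU^d)}{u^d}\,\Hd(K\setminus F).
\end{equation}

Now take $F=f^{-1}(W)$. Since $f$ is bi-Lipschitz on each of the finitely many parts of $K$, we have $\Hd(K\setminus F)=O(\epsilon)$. Insert \eqref{good} in \eqref{stable}, let $\epsilon\to0$, and then let $u\to0$.
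\end{proof}

\section{The case $s>d$}\label{hyper}

In this section $s>d$. For compact $X$, define
\[
P(X):=\sup\{|\omega|-E_s(\omega):\omega\subset X\text{ finite}\}.
\]
Up to sign and normalization, this is the grand-canonical ground state energy (see \cite{Lewin}).

Deleting a point $x$ from $\omega$ changes $|\omega|-E_s(\omega)$ by $2V(x,\omega)-1$. We may therefore restrict the supremum to configurations with $V(x,\omega)\le1/2$ for all $x\in\omega$. Their mutual distances are at least $1$, so by compactness the supremum is finite and attained. Any \textbf{maximizer} $\omega$ for $X$ obeys the same restriction, and hence
\begin{equation}\label{max}
|x-y|\ge1\quad(x\ne y\in\omega),\qquad E_s(\omega)\le|\omega|/2\le P(X).
\end{equation}

\begin{lemma}\label{Psize}
$P$ is a size function, and $p:=c(P)$ is finite and positive.
\end{lemma}

\begin{proof}
For $\omega\subset X\cup Y$ we have $E_s(\omega)\ge E_s(\omega\cap X)+E_s(\omega\setminus X)$, which gives (S1).

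Let $\pi$ be as in (S2) and let $\omega$ be a maximizer for $X$. By \eqref{max}, $|\pi(x)-\pi(y)|\ge(1-\eta)|x-y|$ on $\omega$. Testing with $\pi(\omega)$ and using $E_s(\omega)\le P(X)$, we get
\[
P(Y)\ge|\omega|-(1-\eta)^{-s}E_s(\omega)\ge\bigl(2-(1-\eta)^{-s}\bigr)P(X),
\]
which is (S2).

Clearly $p\le P(U^d)<\infty$. Since $s>d$, there is $a>0$ with $\sum_{k\in\Z^d\setminus\{0\}}|ak|^{-s}\le1/2$. The configuration $uU^d\cap a\Z^d$ shows that $P(uU^d)\ge\frac12(u/a)^d$ for every $u>0$, so $p>0$.
\end{proof}

For the bound opposite to Lemma~\ref{cover} we average over translations. The device is familiar from Blichfeldt's principle and from the Bassalygo--Elias bound for codes.

\begin{lemma}\label{average}
$P(K)\ge p\,\Hd(K)$ for every compact $K\subset\R^d$.
\end{lemma}

\begin{proof}
Let $\omega$ be a maximizer for $uU^d$, and put $\omega_z:=\omega\cap(K+z)$ for $z\in\R^d$. Then
\[
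P(K)\ge|\omega_z|-E_s(\omega_z)\ge\sum_{x\in\omega_z}\bigl(1-V(x,\omega)\bigr).
\]
A point $x\in\omega$ belongs to $\omega_z$ exactly when $z\in x-K$. All the sets $x-K$ lie in one cube of side $u+\diam K$. Integrating over $z$ in that cube yields
\[
(u+\diam K)^dP(K)\ge\Hd(K)\,P(uU^d)\ge\Hd(K)\,p\,u^d.
\]
Divide by $u^d$ and let $u\to\infty$.
\end{proof}

\begin{proposition}\label{Plimit}
$\lim_{t\to\infty}t^{-d}P(tA)=p\,\Hd(A)$.
\end{proposition}

\begin{proof}
Lemma~\ref{cover} gives the upper bound. For the lower bound, take the sets $W_i$ of Lemma~\ref{pieces} and a maximizer for each $tW_i$. Each maximizer has at most $2P(tA)=O(t^d)$ points, and the distances between the sets $tW_i$ are proportional to $t$. The interaction between different maximizers is therefore $O(t^{2d-s})=o(t^d)$. Testing with their union, and then using \eqref{mono} and Lemma~\ref{average}, we obtain
\[
P(tA)+o(t^d)\ge\sum_iP(tW_i)\ge\sum_iP(\lambda^{-1}tF_i)
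\ge p\,\lambda^{-2d}t^d\bigl(\Hd(A)-\epsilon\bigr).
\]
Divide by $t^d$, let $t\to\infty$, and then let $\epsilon\to0$.
\end{proof}

We return to a prescribed number of points by the usual argument for the equivalence of ensembles.

\begin{proof}[Proof of Theorem~\ref{main}(a) for $s>d$]
Put $h:=p\,\Hd(A)$. By scaling,
\begin{equation}\label{legendre}
P(tA)\ge N-t^{-s}\En(A,N)\qquad(t>0,\ N\ge0),
\end{equation}
with equality when $N$ is the cardinality $n(t)$ of a chosen maximizer for $tA$.

If $h=0$, fix $v>0$ and take $t^d=vN$. Then \eqref{legendre} and Proposition~\ref{Plimit} give $\En(A,N)\ge(v^{s/d}-o(1))N^{1+s/d}$. Since $v$ is arbitrary, \eqref{limit} follows.

Let $h>0$ and put $e(t):=t^{-s}\En(A,n(t))$. For $\gamma>0$, apply \eqref{legendre} at $\gamma t$ with $N=n(t)$ to get
\[
(1-\gamma^{-s})\,e(t)\le P(\gamma tA)-P(tA)=(\gamma^d-1)h\,t^d+o(t^d).
\]
Thus $h(\gamma^d-1)/(1-\gamma^{-s})$ is an upper bound for $\limsup e(t)/t^d$ if $\gamma>1$, and a lower bound for $\liminf e(t)/t^d$ if $\gamma<1$. Letting $\gamma\to1$ shows that $e(t)/t^d\to hd/s$. As $n(t)=P(tA)+e(t)$, we conclude that
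\[
\frac{\En(A,n(t))}{t^{s+d}}\to\frac{hd}{s},
\qquad
\frac{n(t)}{t^d}\to b:=\Bigl(1+\frac ds\Bigr)h.
\]

Again take $t^d=vN$. For large $N$ we have $n(t)\ge N$ if $v>1/b$, and $n(t)\le N$ if $v<1/b$. Since $\En(A,N)$ is nondecreasing in $N$, letting $v\to1/b$ from both sides gives $\En(A,N)/N^{1+s/d}\to(hd/s)\,b^{-1-s/d}$. This is \eqref{limit}, with
\[
C_{s,d}=\frac ds\Bigl(1+\frac ds\Bigr)^{-1-s/d}p^{-s/d}.\qedhere
\]
\end{proof}

\section{Separation}\label{separation}

Here we use the averaging argument of Kuijlaars and Saff \cite{KS}, which also appears in \cite[Section 6]{HS}. Averaging over the set $W$ gives the sharp constant for $s=d$, which we need in the next section.

\begin{lemma}\label{potential}
Let $H:=\Hd(A)>0$ and let $\omega_N^*$ be optimal $N$-point configurations on $A$. Then, as $N\to\infty$,
\[
\max_{x\in\omega_N^*}V(x,\omega_N^*)\le
\begin{cases}O(N^{s/d}),&s>d,\\ (\beta_d/H+o(1))\,N\log N,&s=d,\end{cases}
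\]
uniformly in the choice of $\omega_N^*$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{pieces} with $\epsilon<H/2$ and put $\mu:=\Hd|_W$. Choose $\rho>0$ so that a closed ball $\bar B(y,v)$ of radius $v\le\rho$ meets at most one $W_i$. The preimage of the ball under $\psi_i$ has diameter at most $2\lambda v$, so the isodiametric inequality gives
\[
\mu(\bar B(y,v))\le av^d\qquad(y\in\R^{d'},\ v\le\rho),\qquad a:=\lambda^{2d}\beta_d.
\]
Define $r$ by $Nar^d=\epsilon$, and let $N$ be so large that $r\le\rho$. The set $S$ of points of $W$ at distance greater than $r$ from $\omega_N^*$ has $\mu(S)\ge H-2\epsilon$.

Moving $x\in\omega_N^*$ to a point $z\in S$ cannot lower the energy, so $V(x,\omega_N^*)\le\sum_{y\in\omega_N^*}|z-y|^{-s}$. Integrate this over $S$, using $|z-y|^{-s}=s\int_{|z-y|}^\infty v^{-s-1}\,dv$:
\begin{align*}
(H-2\epsilon)\,V(x,\omega_N^*)
&\le\sum_{y\in\omega_N^*}s\int_r^\infty\frac{\mu(\bar B(y,v))}{v^{s+1}}\,dv\\
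&\le N\Bigl(sa\int_r^\rho v^{d-s-1}\,dv+H\rho^{-s}\Bigr).
\end{align*}
For $s>d$ the last expression is $O(Nr^{d-s})=O(N^{s/d})$. For $s=d$ it equals $aN\log N+O(N)$, and $a/(H-2\epsilon)\to\beta_d/H$ as $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
For distinct $x,y\in\omega_N^*$ we have $|x-y|^{-s}\le V(x,\omega_N^*)$, so Lemma~\ref{potential} gives \eqref{sep} for large $N$. For the finitely many remaining $N$, use $|x-y|^{-s}\le\En(A,N)<\infty$ and decrease $C$.
\end{proof}

\section{The case $s=d$}\label{critical}

We shall write $|x|^{-d}$ as a superposition of the kernels $e^{-t|x|}$ and apply Lemma~\ref{cover} to these. For finite signed measures $\mu,\nu$, put
\[
I(\mu,\nu):=\iint e^{-|x-y|}\,d\mu(x)\,d\nu(y).
\]
Since $e^{-|x|}$ is the Fourier transform of a positive integrable function, $I(\mu,\mu)\ge0$. Set $D(\emptyset):=0$ and, for nonempty compact $X$,
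\begin{equation}\label{Ddef}
D(X):=\sup_\nu\bigl(2\nu(X)-I(\nu,\nu)\bigr)=\sup_\nu\frac{\nu(X)^2}{I(\nu,\nu)}.
\end{equation}
Here $\nu$ runs over the nonzero, finitely supported positive measures on $X$. The two suprema agree, as one sees by optimizing over multiples of $\nu$.

The quantity $D(X)$ is known as the maximum diversity of $X$; see Meckes \cite{Meckes}. Its growth under dilation is known for sets of positive volume \cite{BC,LR}, and the next lemma proves the elementary part of that theory which we need.

\begin{lemma}\label{Dsize}
$D$ is a size function, and $c(D)\le1/\kappa$, where $\kappa:=\int_{\R^d}e^{-|x|}\,dx=d!\,\beta_d$.
\end{lemma}

\begin{proof}
Property (S1) follows from the first formula in \eqref{Ddef}: split $\nu$ into its parts on $X$ and off $X$, and drop the cross terms. The second formula gives $D(X)\le e^{\diam X}<\infty$. It also gives (S2) with $\theta(\eta)=e^{-\eta}$, because the image $\nu'$ of $\nu$ under $\pi$ has the same mass as $\nu$ and satisfies $I(\nu',\nu')\le e^\eta I(\nu,\nu)$.

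For $R>0$ let $\kappa_R:=\int_{|x|\le R}e^{-|x|}\,dx$, and let $\mu$ be $1/\kappa_R$ times Lebesgue measure on $[-R,u+R]^d$. The function $x\mapsto\int e^{-|x-y|}\,d\mu(y)$ is at least $1$ on $uU^d$ and at most $\kappa/\kappa_R$ on $\R^d$. For a positive measure $\nu$ on $uU^d$, the inequality $I(\mu-\nu,\mu-\nu)\ge0$ now gives
\[
2\nu(uU^d)-I(\nu,\nu)\le2I(\mu,\nu)-I(\nu,\nu)\le I(\mu,\mu)\le\frac{\kappa}{\kappa_R^2}(u+2R)^d.
\]
Take the supremum over $\nu$, divide by $u^d$, let $u\to\infty$, and then let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) for $s=d$]
Let $h>\Hd(A)$. By Lemmas~\ref{cover} and~\ref{Dsize}, there is $T>0$ such that $D(tA)\le ht^d/\kappa$ for $t\ge T$. If $\omega\subset A$ has $N$ points, then \eqref{Ddef}, applied to the counting measure of $t\omega$, shows that
\[
\sum_{x\ne y\in\omega}e^{-t|x-y|}\ge\frac{N^2}{D(tA)}-N\ge\frac{\kappa N^2}{ht^d}-N\qquad(t\ge T).
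\]
Hence, for $N>T^d$,
\begin{align*}
E_d(\omega)&=\frac1{(d-1)!}\int_0^\infty t^{d-1}\sum_{x\ne y\in\omega}e^{-t|x-y|}\,dt\\
&\ge\frac1{(d-1)!}\int_T^{N^{1/d}}\Bigl(\frac{\kappa N^2}{ht}-Nt^{d-1}\Bigr)dt
=\frac{\beta_d}{h}N^2\log N+O(N^2).
\end{align*}
Letting $h$ decrease to $\Hd(A)$, we find that
\[
\liminf_{N\to\infty}\frac{\mathcal E_d(A,N)}{N^2\log N}\ge\frac{\beta_d}{\Hd(A)}.
\]
This settles the case $\Hd(A)=0$. If $\Hd(A)>0$, the matching upper bound follows by summing the estimate of Lemma~\ref{potential} over $x\in\omega_N^*$.
\end{proof}

\section{Uniform distribution}\label{uniform}

As in \cite{HS}, part (b) follows from part (a) by strict convexity.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $S\subset A$ be a Borel set whose boundary relative to $A$ is $\Hd$-null. By the portmanteau theorem, it suffices to show that every limit point $a$ of $|\omega_N\cap S|/N$ equals $b:=\Hd(S)/\Hd(A)$.

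The closures of $S$ and $A\setminus S$ are $d$-rectifiable manifolds of measures $b\,\Hd(A)$ and $(1-b)\Hd(A)$, and
\[
E_s(\omega_N)\ge\En\bigl(\overline S,|\omega_N\cap S|\bigr)+\En\bigl(\overline{A\setminus S},|\omega_N\setminus S|\bigr).
\]
Put $q:=1+s/d$, and note that $\tsd(n)/\tsd(N)\to\alpha^q$ whenever $n/N\to\alpha>0$. Divide the last inequality by $\tsd(N)$, pass to a subsequence along which $|\omega_N\cap S|/N\to a$, and apply part (a) to all three sets. This gives
\[
1\ge\frac{a^q}{b^{q-1}}+\frac{(1-a)^q}{(1-b)^{q-1}}.
\]
Here a term with zero numerator is read as $0$, and any other term with zero denominator as $\infty$.

If $b\in\{0,1\}$, the inequality forces $a=b$. If $0<b<1$, the right side is a strictly convex function of $a$ with value $1$ and derivative $0$ at $a=b$, so again $a=b$.
\end{proof}

This completes the proof of Theorem~\ref{main}, and with it that of Theorem~\ref{known}.

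\section{Lipschitz images in $\R^{d'}$}\label{lipschitz}

For the extension we also use the area formula \cite[3.2.3]{Fed}. If $g:\R^d\to\R^n$ is Lipschitz, $n\ge d$, and $S\subset\R^d$ is measurable, then
\[
\int_SJg\,d\Hd=\int_{\R^n}|S\cap g^{-1}(y)|\,d\Hd(y),
\qquad Jg:=\det\bigl((g')^{\mathsf T}g'\bigr)^{1/2}.
\]

\begin{proof}[Proof of Theorem~\ref{lip}]
Sets of the form $f(K)$ have finite $\Hd$-measure, and their compact subsets are of the same form. Apart from these facts, Sections \ref{hyper}--\ref{uniform} use the hypothesis on $A$ only through Lemmas~\ref{pieces} and~\ref{cover}. It therefore suffices to prove those two lemmas for $A=f(K)$.

We may assume $d'\ge d$. After extending each coordinate of $f$ to a Lipschitz function on $\R^d$ and dilating, we may also assume that $f$ is $1$-Lipschitz on $\R^d$. Let $Z$ be the set of points of $K$ at which $f$ does not have an injective derivative. By the area formula $\Hd(f(Z))=0$, so the proof of Lemma~\ref{pieces} applies with $\phi=f$. Inequalities \eqref{good} and \eqref{stable} then hold as before.

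Choose a compact set $Z'\subset Z$ with $\Hd(Z\setminus Z')<\epsilon$. For $\delta>0$ the map $f_\delta(x):=(f(x),\delta x)$ is bi-Lipschitz on $\R^d$, and $f(Z')$ is a projection of $f_\delta(Z')$. By Lemma~\ref{cover} for $f_\delta(Z')$, the area formula and bounded convergence,
\[
m(f(Z'))\le m(f_\delta(Z'))\le c(\Phi)\int_{Z'}Jf_\delta\,d\Hd\longrightarrow0\qquad(\delta\to0).
\]
Thus the compact set $F:=(K\cap f^{-1}(W))\cup Z'$ satisfies $m(f(F))\le m(W)$.

Since $Jf>0$ on $K\setminus Z$, the area formula also shows that the finite measure $S\mapsto\Hd((K\setminus Z)\cap f^{-1}(S))$ is absolutely continuous with respect to $\Hd|_A$. Taking $S=A\setminus W$, we see that $\Hd(K\setminus F)\to0$ as $\epsilon\to0$. Lemma~\ref{cover} for $A$ now follows from \eqref{good} and \eqref{stable} on letting $\epsilon\to0$ and then $u\to0$.
\end{proof}

\end{document}
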